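\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fe}{f_{\mathrm{even}}}
\newcommand{\fo}{f_{\mathrm{odd}}}

\title[Exact Outcomes with Connected Districts]{Exact Outcomes of a Partisan Districting Protocol\\ with Connected Districts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the I-cut-you-freeze game of Pegden, Procaccia and Yu when the $n$ districts must be connected. A party holding the loyalty of a fraction $\alpha<1/2$ of the state wins a fraction $(8\alpha-1)_+/6$ of the seats if it freezes the last district and $(2\alpha-1/2)_+$ otherwise, in place of the geometry-free value $2\alpha^2$; we give the exact count for every $n$. We also raise the protocol's guarantee against packing from $B=\sqrt n/2$ to $B=n/4+O(1)$, which is optimal.
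\end{abstract}

\maketitle

\section{Introduction}

Most American legislators are chosen in single-member districts, and a party that controls the district lines has considerable say in who is chosen. The usual remedy is to entrust the map to someone neutral. Another, in the tradition of cake cutting \cite{BT}, is to let the two parties draw it together, under rules that turn their rivalry into a reasonable result.

The I-cut-you-freeze protocol of Pegden, Procaccia and Yu \cite{PPY} is one such set of rules: the parties alternately propose maps, and each makes one district of the other's proposal permanent. Its inventors computed how many seats each party wins when a district may be any set of voters of the right size. Actual districts must be connected, however, and freezing one can break the rest of the state into parts that no later district may straddle. For connected districts they proved a bound on packing but left the number of seats open. They expected that the choice of first player would still matter little.

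The purpose of this paper is to solve the game with connected districts. The threat of disconnection turns out to be a strategic resource for whoever is drawing. It strengthens the protection against packing from order $\sqrt n$ to order $n$, and it makes the order of play worth as much as a sixth of the seats.

\section{Setting and results}

In the \emph{geometric model}, the state is a bounded connected open set $X\subset\R^2$ with a population density $\phi:X\to[0,1]$. We write $\nu(S)=\int_S\phi$ for the population of $S$, and assume $\nu(X)=n$. A \emph{districting} of an open set $U\subseteq X$ is a family of disjoint connected open subsets of population $1$ that cover $U$, except for a subset of a finite union of line segments. This is the geometric model of \cite{PPY}, with district lines taken to be polygonal so that adjacency of districts is well behaved. (When $X$ is a disc, districts with holes can be slit into open discs without affecting play, as in \cite[Section 4.2]{PPY}.) In the \emph{geometry-free model}, the state is $[0,n]$ and districts are arbitrary sets of measure $1$.

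Loyalties are described by a bounded measurable function $g$, the local lead of one player over the other. The \emph{margin} of a set $S$ is $\mu(S)=\int_S g\,d\nu$. We assume $\mu(X)<0$, and call the player whose lead is measured the \emph{minority} and the other the \emph{majority}. The minority wins the districts of positive margin and loses those of negative margin; ties may be broken in any way. Its \emph{slate} $\sigma$ is the number of districts it wins under optimal play.

The basic case, as in \cite{PPY}, is that of \emph{pure loyalties}: $g=1$ on a measurable set of population $s<n/2$, and $g=-1$ elsewhere. All sets below are measurable, and $x_+=\max\{x,0\}$.

\subsection{I-cut-you-freeze}
Player 1 draws a districting of the state. Player 2 freezes one district $D$, which changes the unfrozen region $U$ into $U\setminus\overline D$, and draws a districting of what is left. Player 1 freezes one of these districts and redraws the rest, and so on until all $n$ districts are frozen.

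We call a player \emph{odd} if he freezes when the number of unfrozen districts is odd, and \emph{even} otherwise. Thus the odd player freezes the last district; he is Player 1 if $n$ is even, and Player 2 if $n$ is odd.

Two guarantees are proved in \cite{PPY}. The first is a formula for the slate in the geometry-free model with pure loyalties. When $s=\alpha n$ it gives $\sigma/n\to2\alpha^2$, whoever starts. The second concerns the \emph{$B$-target property}: each player, given any set $Y$ of population $1$, can ensure that no district contains more than a $1/B$ fraction of $Y$. The protocol has this property for $B=\sqrt n/2$ in both models, and the best value in the geometry-free model is asymptotic to $\sqrt{2n/\pi}$.

\subsection{Other protocols}
Landau, Reid and Yershov \cite{LRY} earlier gave a protocol that relies on an independent agent. Later proposals include the threshold mechanism of Tucker-Foltz \cite{TF}, the Ghost game of Mixon and Villar \cite{MV,LA}, and the Define--Combine procedure of Palmer, Schneer and DeLuca \cite{PSD}. Mixon and Villar point out that I-cut-you-freeze favors the first player when $n$ is small. Ludden, Swamy, King and Jacobson \cite{LSKJ} compare it with a bisection protocol, and develop heuristics for playing both games with geometric constraints. Benad\`e, Procaccia and Tucker-Foltz \cite{BPT} study fair districtings of mixed populations. We know of no earlier determination of the I-cut-you-freeze slate for connected districts and general $n$, and of no improvement to the $B$-target bound.

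\subsection{Connected districts}
For large $n$, the outcome is as follows.

\begin{theorem}\label{t.limit}
In the geometric model with pure loyalties and $s=\alpha n$,
\[
\sigma=O(1)+n\cdot
\begin{cases}
(2\alpha-\frac12)_+ & \text{if the minority is even},\\[3pt]
\frac16(8\alpha-1)_+ & \text{if the minority is odd}.
\end{cases}
\]
\end{theorem}

To state the exact result, define
\[
\fe(m,n)=\bigl(m-\lfloor n/2\rfloor\bigr)_+,\qquad
\fo(m,n)=
\begin{cases}
\left\lfloor\frac{4m-n+4}{6}\right\rfloor_+ & \text{for even }n,\\[5pt]
\left\lfloor\frac{4m-n+1}{6}\right\rfloor_+ & \text{for odd }n.
\end{cases}
\]
Let $f$ stand for $\fe$ if the minority is the even player and for $\fo$ if it is the odd player.

\begin{theorem}\label{t.exact}
In the geometric model with pure loyalties, if $2s$ is not an integer then
\[
\sigma=f(\lfloor 2s\rfloor,n).
\]
If $2s$ is an integer, then $f(2s-1,n)\le\sigma\le f(2s,n)$, and these bounds differ by at most one.
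\end{theorem}

The answer depends neither on the shape of the state nor on where the voters live. It does depend on who starts. With $18$ districts, a party holding $26\%$ of the state wins three seats as Player 1 and none as Player 2. Figure~\ref{f.curves} shows the limiting curves. The sloping part of the even player's curve is the line on which the efficiency gap of \cite{SM} vanishes.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[xscale=11,yscale=7]
\draw[->] (0,0)--(.54,0) node[right]{$\alpha$};
\draw[->] (0,0)--(0,.54) node[above]{$\sigma/n$};
\node[below] at (.125,0){\tiny $1/8$};
\node[below] at (.25,0){\tiny $1/4$};
\node[below] at (.5,0){\tiny $1/2$};
\node[left] at (0,.5){\tiny $1/2$};
\node[left] at (0,.1667){\tiny $1/6$};
\draw[dashed,domain=0:.5,smooth,variable=\x] plot (\x,{2*\x*\x});
\draw[very thick] (0,0)--(.125,0)--(.5,.5);
\draw[very thick] (0,0)--(.25,0)--(.5,.5);
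\draw[dotted] (0,.1667)--(.25,.1667)--(.25,0);
\node at (.29,.30){\small odd};
\node at (.39,.16){\small even};
\end{tikzpicture}
\end{center}
\caption{\label{f.curves}The minority's limiting share of the seats with connected districts (solid), and in the geometry-free model (dashed).}
\end{figure}

\begin{corollary}
The slates that a given minority wins as the odd player and as the even player differ by at most $n/6+O(1)$, and they differ by this much when $\alpha=1/4$.
\end{corollary}

The same analysis determines the protection against packing.

\begin{theorem}\label{t.target}
For $n\ge2$, let $B_n=\lfloor n/4\rfloor+1$ if $n$ is even and $B_n=\lceil n/4\rceil+1$ if $n$ is odd. In the geometric model, I-cut-you-freeze has the $B$-target property for every $B<B_n$ and for no $B>B_n$. In particular, it has the $(n/4)$-target property.
\end{theorem}

\subsection{Mixed populations}
The preceding theorems all follow from one statement about general $g$. Let $W(S)$ be the largest population of a subset of $S$ with nonnegative margin, and put $W=W(X)<n$. Up to rounding, $W$ is the slate the minority would get by drawing the whole map itself; this parameter plays a central role in \cite{BPT}.

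\begin{theorem}\label{t.mixed}
In the geometric model the following hold.
\begin{enumerate}
\item[(a)] For every $g$, the majority can ensure that at most $f(\lfloor W\rfloor,n)$ districts have nonnegative margin.
\item[(b)] If $g$ takes values in $\{-c\}\cup(0,\infty)$ for some $c>0$, then $W=n+\mu(X)/c$, and the minority can ensure that at least $f(\lceil W\rceil-1,n)$ districts have positive margin.
\end{enumerate}
\end{theorem}

So the formula is exact whenever the majority leads by the same amount everywhere that it leads. Since $f(n-1,n)\le\lfloor n/2\rfloor$, part (a) also shows that the majority wins at least half of the seats in every state, however its voters are distributed.

Without geometry we can treat all mixtures in the limit. Pure loyalties are the case $\beta=2\alpha$ of the next theorem, which therefore extends the limit theorem of \cite{PPY}.

\begin{theorem}\label{t.free}
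Let $g_0:[0,1]\to[-1,1]$ have negative integral and be positive on a set of positive measure. Let $\beta$ be the largest measure of a set $S$ with $\int_S g_0\ge0$. In the geometry-free model with $g(x)=g_0(x/n)$, we have $\sigma/n\to\beta^2/2$, whoever starts.
\end{theorem}

\begin{remark}
The asymmetry in Theorem~\ref{t.limit} thus comes from connectivity, and mixing alone does not produce it. Its source is that the odd player can always freeze inside a component of odd population, and so can leave the components of even population for his opponent to open. This resembles keeping control in Dots-and-Boxes \cite{Ber}. The same parity distinction appears in \cite[Section 4.2]{PPY}, where it serves to limit the damage that disconnection can do.
\end{remark}

\section{Slates from optimal play}

This section proves Theorem~\ref{t.mixed}, and with it Theorems~\ref{t.limit} and~\ref{t.exact}. We use Lyapunov's theorem \cite{Lya} that the range of a finite nonatomic vector measure is compact and convex. It shows that the maximum defining $W(S)$ is attained. It also shows that a set can be split in any prescribed proportions with respect to several nonatomic measures at once.

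\subsection{Districtings and trees}
A \emph{piece} is a connected component of the unfrozen region $U$. Its \emph{size} $|C|$ is its population. Given a districting of $U$, call two districts \emph{adjacent} if they lie on the two sides of a segment in $U$. All but finitely many points of $U$ have a neighborhood that meets just one district or two adjacent ones, and deleting finitely many points does not disconnect a connected open set. Hence the pieces correspond to the components of the adjacency graph. Freezing a district deletes its vertex, and the new pieces correspond to the components of what remains. We identify a set of vertices with the union of its districts.

The drawing player treats each piece separately. Our first lemma says that he may prescribe both a tree of adjacencies and, approximately, the contents of the districts.

\begin{lemma}\label{l.realize}
Let $C$ be a bounded connected open set, let $T$ be a tree, and let $(P_v)_{v\in T}$ be a partition of $C$ into sets of population $1$. For every $\varepsilon>0$, there is a districting $(D_v)_{v\in T}$ of $C$ with adjacency graph $T$ and $\nu(D_v\triangle P_v)<\varepsilon$ for all $v$.
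\end{lemma}

\begin{proof}
We first claim that if $P\subset C$, $0<\nu(P)<\nu(C)$ and $\eta>0$, then there is a closed simple polygon $Q\subset C$ with $\nu(Q)=\nu(P)$ and $\nu(Q\triangle P)<\eta$. Approximate a set of slightly larger population than $P$, containing $P$, by finitely many disjoint closed squares in $C$. Removing finitely many disjoint closed simple polygons from $C$ leaves it connected, so we can merge the squares two at a time along thin polygonal corridors. This gives a simple polygon $Q'\subset C$ with $\nu(Q')>\nu(P)$ and $\nu(Q'\triangle P)<\eta/2$. Shrinking $Q'$ continuously through simple polygons until its population is $\nu(P)$ proves the claim.

Now root $T$ at $r$. We prove the lemma by induction, with the extra conclusion that $\overline{D_v}\subset C$ for $v\ne r$. The case of one vertex is trivial. Otherwise let $T_u$ be the subtree below a child $u$ of $r$, and apply the claim to $P=\bigcup_{v\in T_u}P_v$. By reassigning $Q\triangle P$, we may arrange that the sets $P_v$ with $v\in T_u$ partition $Q$ and the others partition $C\setminus Q$, all still of population $1$. Apply the induction hypothesis to the interior of $Q$ with $T_u$ rooted at $u$, and to $C\setminus Q$ with $T-T_u$ rooted at $r$. Only $D_u$ and $D_r$ reach the boundary of $Q$, so the one further adjacency is $ur$. Taking $\eta$ and the inductive errors small completes the proof.
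\end{proof}

The freezing player will fix a rooted spanning tree of the adjacency graph of a piece $C$. Write $T_v$ for the set consisting of $v$ and its descendants. After $v$ is frozen, each new piece is a union of some of the sets $C-T_v$ and $T_u$, where $u$ is a child of $v$. In particular, freezing a leaf leaves $C$ connected. Selecting a vertex by the averages of its subtrees is an idea from \cite[Section 4.2]{PPY}; we need two versions of it, Lemmas~\ref{l.split} and~\ref{l.threshold}.

\begin{lemma}\label{l.split}
Let $y=\mu$ or $y=-\mu$. In any districting of a piece $C$, one can freeze a district so that every new piece $S$ has $y(S)>0$, except possibly for one piece $R$, which has $y(R)\ge y(C)$. In particular, if $y(C)>0$ then all new pieces have $y>0$.
\end{lemma}

\begin{proof}
If $y(T_v)>0$ for all $v$, freeze the root. Otherwise freeze a vertex $v$ with $T_v$ minimal subject to $y(T_v)\le0$. Then $y(T_u)>0$ for each child $u$, and $y(C-T_v)\ge y(C)$. At most one new piece contains $C-T_v$.
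\end{proof}

A \emph{spider} is a tree made of a center and some paths, its \emph{legs}, each attached to the center by one end. The other end of a leg is its \emph{tip}, and its \emph{length} is its number of vertices.

\subsection{Strategies for the majority}
Here $g$ is arbitrary. Put $m(S)=\lfloor W(S)\rfloor$. Call a piece \emph{safe} if $\mu(C)<0$, or equivalently if $m(C)<|C|$. Let $N$ be the number of districts of nonnegative margin frozen so far. We begin by bounding $W$ by a measure.

\begin{lemma}\label{l.weight}
Let $j$ be an integer with $m(C)<j\le|C|$. There is a measure $\omega$ on $C$, whose density with respect to $\nu$ is bounded and vanishes outside a set $H$ of population $j$, such that $\omega(C)<j$ and $W(S)\le\omega(S)$ for all $S\subseteq C$.
\end{lemma}

\begin{proof}
Choose $H\subseteq C$ of population $j$ and a real number $\theta$ such that $g\ge-\theta$ on $H$ and $g\le-\theta$ on $C\setminus H$, up to null sets. Since $j>W(C)$, we have $\mu(H)<0$, and hence $\theta>0$. Give $\omega$ the density $(1+g/\theta)_+$. Then $\omega(C)=j+\mu(H)/\theta<j$. If $S'\subseteq S$ has nonnegative margin, then $\nu(S')\le\nu(S')+\mu(S')/\theta\le\omega(S)$.
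\end{proof}

\begin{lemma}\label{l.draw}
Let $T$ be a tree on $|C|$ vertices of which $j$ are marked, where $j>m(C)$. There is a districting of $C$ with adjacency graph $T$ in which every union $S$ of districts, $i$ of them marked, has $m(S)\le(i-1)_+$. In particular, every district has negative margin, and freezing any of them leaves only safe pieces.
\end{lemma}

\begin{proof}
Take $\omega$ and $H$ from Lemma~\ref{l.weight}. Split $H$ into $j$ sets of population $1$ and weight $\omega(C)/j<1$, and assign them to the marked vertices. Split $C\setminus H$ among the others. If $\varepsilon$ is small enough in Lemma~\ref{l.realize}, then $W(S)\le\omega(S)<\max\{i,1\}$ for all the unions in question.
\end{proof}

The next lemma lets the majority freeze without conceding a seat when the minority is weak in a piece.

\begin{lemma}\label{l.threshold}
Let $q\ge2$ be an integer, and consider any districting of a piece $C$.
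\begin{enumerate}
\item[(i)] If $q\,m(C)<|C|$, one can freeze a district of negative margin so that every new piece $S$ has $q\,m(S)\le|S|$.
\item[(ii)] If $q\,m(C)=|C|$, the same holds, except that one new piece may have $q\,m(S)=|S|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\omega$ from Lemma~\ref{l.weight} with $j=m(C)+1$. For a set $S$ of vertices put $\delta(S)=q\lfloor\omega(S)\rfloor-|S|$. Then $\delta(S)\ge q\,m(S)-|S|$, with equality for $S=C$, and $\delta$ is superadditive on disjoint sets. A single vertex has $\delta(v)=-1$ if $\omega(v)<1$, in which case its margin is negative, and $\delta(v)\ge1$ otherwise. In particular, $\delta(C-v)\le\delta(C)+1$.

(i) Freeze $v$ with $T_v$ minimal subject to $\delta(T_v)<0$. Every child $u$ has $\delta(T_u)\ge0$, so $\delta(T_v-v)\ge0$. From $-1\ge\delta(T_v)\ge\delta(v)+\delta(T_v-v)$ we get $\delta(v)=-1$ and $\delta(T_v-v)=0$. Also $\delta(C-v)\le0$. Each new piece arises from $T_v-v$ or from $C-v$ by deleting some of the sets $T_u$, so it has $\delta\le0$ by superadditivity.

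(ii) Freeze $v$ with $T_v$ minimal subject to $\delta(T_v)\le0$. Every child $u$ has $\delta(T_u)\ge1$, and $0\ge\delta(v)+\sum_u\delta(T_u)$. Hence $\delta(v)=-1$, and $v$ has at most one child $u$, with $\delta(T_u)=1$. Since $\delta(C-v)\le1$, we are done if $C-v$ is a single piece. Otherwise the new pieces are $T_u$ and $C-T_v$, and $\delta(C-T_v)\le\delta(C-v)-\delta(T_u)\le0$.
\end{proof}

In the next two proofs, $k$ and $m$ denote $|C|$ and $m(C)$ for the piece under discussion. We also use the observation that if freezing $D$ in $C$ leaves a single piece $R$, then
\begin{equation}\label{e.leaf}
m(R)\le m,\qquad\text{and}\qquad m(R)\le m-1\ \text{ if }\mu(D)\ge0.
\end{equation}
The second inequality holds because $D$ can be added to any subset of $R$ with nonnegative margin.

\begin{lemma}\label{l.majeven}
If the minority is even, the majority can ensure $N\le\fe(m(X),n)$ at the end of the game.
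\end{lemma}

\begin{proof}
Let $P(C)=\fe(m(C),|C|)$. The majority keeps every piece safe and prevents $N+\sum_C P(C)$ from increasing.

\emph{Drawing.} In a piece $C$, let $j=\max\{m,\lfloor k/2\rfloor\}+1\le k$, so that $P(C)=j-1-\lfloor k/2\rfloor$. Take a spider with $j-1$ legs, of which $k-j\le j-1$ have length $2$ and the rest have length $1$. Mark the center and the tips, and apply Lemma~\ref{l.draw}. No freeze increases $N$. If the minority freezes the center, every new piece has one marked vertex and so has $P=0$. If it freezes in a leg, any part cut off has $P=0$. The piece containing the center then has $m\le j-2$ and size at least $k-2$, so its value of $P$ is at most $P(C)$.

\emph{Freezing.} The majority is the odd player, so it can choose a piece with $k$ odd. There are three cases.
\begin{itemize}
\item If $2m<k$, it uses Lemma~\ref{l.threshold}(i) with $q=2$. The new pieces are safe and have $P=0$, and $N$ is unchanged.
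\item If $2m>k$ and $m=k-1$, it uses Lemma~\ref{l.split} with $y=-\mu$. There is at least one new piece, and each new piece $S$ is safe, so $P(S)\le(|S|-1)/2$. The sum of these values is an integer less than $(k-1)/2=P(C)$, which pays for a possible increase in $N$.
\item If $2m>k$ and $m\le k-2$, it freezes a leaf. The new piece is safe, $P(C)\ge1$, and $\lfloor(k-1)/2\rfloor=\lfloor k/2\rfloor$. By \eqref{e.leaf}, $N+P$ does not increase.\qedhere
\end{itemize}
\end{proof}

Against an odd minority, the majority may face only odd pieces when it has to freeze. We account for this with a potential that takes half-integer values. Put $\psi(d)=0$ for integers $d\le0$. For $d\ge1$, let $\psi(d)$ be the largest element of $d/2+\Z$ not exceeding $(d+4)/6$. Thus $\psi(1),\psi(2),\psi(3)$ are $\frac12,1,\frac12$, and $\psi(d+3)=\psi(d)+\frac12$ for $d\ge1$. The definition gives
\begin{gather}
\psi(d-2)\le\psi(d)\quad\text{and}\quad\psi(d+1)\le\psi(d)+\tfrac12\qquad\text{for all }d,\label{e.psi1}\\
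\psi(d-3)\le\psi(d)-\tfrac12\qquad\text{for }d\ge1,\label{e.psi2}\\
\psi(4m-k)\le k/2\ \text{ for }0\le m<k,\ \text{ with equality if }m=k-1\ge1,\label{e.psi3}
\end{gather}
and $\lfloor\psi(4m-k)\rfloor=\fo(m,k)$.

\begin{lemma}\label{l.majodd}
If the minority is odd, the majority can ensure $N\le\fo(m(X),n)$ at the end of the game.
\end{lemma}

\begin{proof}
Let $d(C)=4m(C)-|C|$ and $\psi(C)=\psi(d(C))$, and write $d=d(C)$. The majority keeps every piece safe and prevents $\lfloor N+\sum_C\psi(C)\rfloor$ from increasing.

\emph{Drawing.} In a piece $C$, let $j\le k$ be the least integer with $j>m$ and $4j>k$, and put $e=4j-k\ge1$. If $e\ge5$, then $j=m+1$ and $d=e-4$. Define the \emph{surplus} of a set of vertices as four times its number of marked vertices, minus its number of vertices. We construct a rooted tree with $k$ vertices, $j$ of them marked, in which $T_v$ has surplus $2$ or $3$ for every $v$ other than the root.

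If $j=k$, take a star with all vertices marked. Otherwise, let $A_1$ be a single marked vertex. Let $A_i'$ be $A_i$ with a new unmarked root above it, and let $A_{i+1}$ consist of an unmarked root with $A_i'$ and $A_1'$ below it. Then $A_i$ and $A_i'$ have $i$ marked vertices and surpluses $3$ and $2$ respectively, and all their rooted subtrees are again of these forms. As $2\le e+1\le3j$, we can write $e+1$ as a sum of $r=\lceil(e+1)/3\rceil\le j$ terms equal to $2$ or $3$. Hang $r$ of our trees, having these surpluses and $j$ marked vertices in all, from an unmarked root. The result has surplus $e$, and therefore has $k$ vertices.

The majority draws this tree by Lemma~\ref{l.draw}, so no freeze increases $N$. A new piece $S$ with no marked vertex has $d(S)<0$. For any other, $d(S)$ is at most its surplus minus $4$, and has the same parity. Suppose the minority freezes $v$. The subtrees below $v$ have $\psi=0$. If $v$ is not the root, there is one more piece $R$, of surplus $e-2$ or $e-3$. If $\psi(R)>0$, then $e\ge7$ and $d=e-4$, so $\psi(R)\le\max\{\psi(d-2),\psi(d-3)\}\le\psi(C)$ by \eqref{e.psi1} and \eqref{e.psi2}.

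\emph{Freezing.} If some piece has $d<0$, the majority uses Lemma~\ref{l.threshold}(i) there with $q=4$. The new pieces are safe and have $\psi=0$, and $N$ is unchanged.

Otherwise $\psi(C)\in|C|/2+\Z$ for every piece. The total size is even, so $N+\sum\psi(C)$ is an integer, and it is enough to increase it by at most $\frac12$. The majority chooses any piece.
\begin{itemize}
\item If $d=0$, it uses Lemma~\ref{l.threshold}(ii) with $q=4$. The new pieces are safe, and the increase is at most $\psi(1)=\frac12$.
\item If $d\ge1$ and $m=k-1$, it uses Lemma~\ref{l.split} with $y=-\mu$. The new pieces are safe, and by \eqref{e.psi3} the increase is at most $1+\frac{k-1}2-\frac k2=\frac12$.
\item If $d\ge1$ and $m\le k-2$, it freezes a leaf $D$, leaving a safe piece. By \eqref{e.leaf}--\eqref{e.psi2}, the increase is at most $\psi(d+1)-\psi(d)\le\frac12$ if $\mu(D)<0$, and at most $1+\psi(d-3)-\psi(d)\le\frac12$ otherwise.\qedhere
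\end{itemize}
\end{proof}

\subsection{Strategies for the minority}
Now assume the hypothesis of Theorem~\ref{t.mixed}(b), rescaled so that $c=1$. Let $N'$ be the number of districts of positive margin frozen so far. Let $\ell(C)$ be the largest integer such that $C$ has a subset of that population and positive margin, or $0$ if there is none. By Lyapunov's theorem and Lemma~\ref{l.realize}, the minority can district $C$ along any tree so that any $\ell(C)$ prescribed vertices have positive margin. We call these districts \emph{winners}. A piece containing $i$ winners has $\ell\ge i$. Call a piece \emph{full} if $\mu(C)>0$, or equivalently if $\ell(C)=|C|$.

For integers $1\le i\le|C|$, we have
\begin{equation}\label{e.ell}
\ell(C)\ge i\iff i<|C|+\mu(C).
\end{equation}
Indeed, $1+g\ge0$, so a subset $S$ of positive margin has $\nu(S)<\nu(S)+\mu(S)\le|C|+\mu(C)$. For the converse, delete population $|C|-i$ from $C$, taking as much as possible from $\{g=-1\}$. What remains either has margin $\mu(C)+|C|-i>0$ or lies in $\{g>0\}$.

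\begin{lemma}\label{l.minfreeze}
In any districting of a piece $C$, one can freeze a district so that, for some $1\le t\le|C|$, the new pieces are some full pieces of total size $t-1$ and, if $t<|C|$, one piece $R$ with $|R|=|C|-t$ and $\ell(R)\ge\ell(C)-t$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l.split} with $y=\mu$, taking $t=|C|$ if there is no exceptional piece. The exceptional piece has $|R|+\mu(R)\ge|C|+\mu(C)-t$, so the claim follows from \eqref{e.ell}.
\end{proof}

\begin{lemma}\label{l.mineven}
An even minority can ensure $N'\ge\fe(\ell(X),n)$ at the end of the game.
\end{lemma}

\begin{proof}
Consider $N'+\sum_C\ell(C)$. The minority draws $\ell(C)$ winners in each piece $C$, so the majority's freezes never decrease this quantity. By Lemma~\ref{l.minfreeze}, each of the minority's own freezes need decrease it by at most $1$, and there are $\lfloor n/2\rfloor$ of them.
\end{proof}

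\begin{lemma}\label{l.minodd}
An odd minority can ensure $N'\ge\fo(\ell(X),n)$ at the end of the game.
\end{lemma}

\begin{proof}
Put $V(C)=\lfloor|C|/2\rfloor+1$ if $C$ is full, and $V(C)=\fo(\ell(C),|C|)$ otherwise. Since $\fo(k,k)=\lfloor k/2\rfloor$, we always have $V(C)\ge\fo(\ell(C),|C|)$. In particular, a piece of size $1$ or $2$ containing a winner has $V\ge1$. The minority prevents $N'+\sum_C V(C)$ from decreasing. Write $k=|C|$ and $\ell=\ell(C)$.

\emph{Drawing.} In a full piece, the minority draws only winners. A freeze then increases $N'$ by $1$ and leaves full pieces of total size $k-1$. Their values add up to at least $\lceil(k-1)/2\rceil=V(C)-1$. In a piece with $V(C)=0$ it draws anything.

Suppose that $C$ is not full and $p=V(C)\ge1$. Then $k\ge\ell+1$ and $4\ell-k\ge6p-4$. These give $p\le\ell$ and $k\le1+2p+4(\ell-p)$. Hence there is a spider on $k$ vertices with $\ell$ legs, all of length at most $4$, and at least $p$ of length at most $2$. The minority draws it with winners at the tips.

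If the majority freezes the center, the $p$ short legs each have $V\ge1$. Suppose it freezes the $i$th vertex of a leg, counting from the tip. The piece containing the center has $V\ge\fo(\ell-1,k-i)$. From the formula for $\fo$, this is equal to $p$ if $i=4$, and is at least $p-1$ if $i\le3$. The missing unit is made up by $N'$ if $i=1$, and by the part cut off if $i=2$ or $3$.

\emph{Freezing.} The minority chooses a piece with $k$ odd. If the piece is full and $k=1$, it wins that district. If the piece is full and $k\ge3$, it uses Lemma~\ref{l.split} with $y=\mu$. There is at least one new piece, and each new piece $S$ is full, so $V(S)\ge(|S|+1)/2$. The sum of these values is an integer that is at least $k/2$, and thus at least $V(C)$.

If the piece is not full, the minority uses Lemma~\ref{l.minfreeze}. The full pieces contribute at least $\lceil(t-1)/2\rceil=\lfloor t/2\rfloor$, which suffices if $t=k$. If $t<k$, then $V(R)\ge\fo(\ell-t,k-t)$. The numerator defining $\fo(\ell-t,k-t)$ is $4\ell-k+1-3t$ for even $t$, and $4\ell-k+1-3(t-1)$ for odd $t$. In both cases $V(R)\ge V(C)-\lfloor t/2\rfloor$, as required.
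\end{proof}

\begin{proof}[Proof of Theorems \ref{t.mixed}, \ref{t.exact} and \ref{t.limit}]
Lemmas~\ref{l.majeven} and~\ref{l.majodd} give Theorem~\ref{t.mixed}(a). For (b), take $c=1$. Since $1+g\ge0$, we have $W\le n+\mu(X)$. Deleting population $-\mu(X)$ from $\{g=-1\}$ shows that equality holds. Now \eqref{e.ell} gives $\ell(X)\ge\lceil W\rceil-1$, and Lemmas~\ref{l.mineven} and~\ref{l.minodd} apply.

Pure loyalties have $c=1$ and $W=2s$, which gives Theorem~\ref{t.exact}. Putting $s=\alpha n$ gives Theorem~\ref{t.limit}.
\end{proof}

\section{The $B$-target property}

The packing game is the seat game for a suitable $g$.

\begin{proof}[Proof of Theorem \ref{t.target}]
The property is trivial for $B\le1$ and gets stronger as $B$ grows. As $B_n<n$, we may assume $1<B<n$. Given a target $Y$, let $g=B-1$ on $Y$ and $g=-1$ elsewhere. A district $D$ has margin $B\nu(D\cap Y)-1$, which is positive exactly when $D$ contains more than a $1/B$ fraction of $Y$. We have $\mu(X)=B-n<0$, so the player who wants to pack $Y$ is the minority. The hypothesis of Theorem~\ref{t.mixed}(b) holds with $c=1$ and $W=B$.

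The least $m$ with $\fo(m,n)\ge1$ is $B_n$. The least $m$ with $\fe(m,n)\ge1$ is $\lfloor n/2\rfloor+1\ge B_n$. If $B<B_n$, then $f(\lfloor B\rfloor,n)=0$ for both parities, so by Theorem~\ref{t.mixed}(a) either player can keep all margins negative. If $B>B_n$, then $\fo(\lceil B\rceil-1,n)\ge1$, so by Theorem~\ref{t.mixed}(b) the odd player can force a district of positive margin.
\end{proof}

The proof shows that the odd player can do better when he is the one protecting the target: he can achieve every $B<\lfloor n/2\rfloor+1$.

\section{Mixed populations without geometry}

The upper bound in Theorem~\ref{t.free} uses the even splits of \cite{PPY}, applied to the measure from Lemma~\ref{l.weight}, whose proof involves no geometry. For the lower bound, the minority has to preserve both the population and the margin of a set, and it does so by freezing at random.

\begin{proof}[Proof of Theorem \ref{t.free}]
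\emph{Upper bound.} Take $\omega$ from Lemma~\ref{l.weight} with $j=\lfloor\beta n\rfloor+1$. Let $w_k$ be the weight of the unfrozen region when $k$ districts remain. The majority always draws districts of equal weight and equal margin. As long as $w_k<k-1$ at its turns to freeze, it freezes a district of least weight. This keeps $w_k<k$, so every district frozen in this phase has weight less than $1$ and is won by the majority.

Suppose the phase ends at a turn with $K$ districts left and $K-1\le w_K<K$. The unfrozen region then has negative margin. From here on the majority freezes a district of greatest margin, which keeps the margin negative. It wins every district that it drew, so $\sigma\le\lceil K/2\rceil$.

Between consecutive freezes by the majority in the first phase, we have $w_{k-1}\le w_{k+1}(k-1)/k$, and so $w_{k-1}^2/(k-1)\le w_{k+1}^2/(k+1)$. If the majority draws first, then also $w_{n-1}^2/(n-1)\le w_n^2/n$. Hence
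\[
K-2\le w_K^2/K\le w_n^2/n\le\beta^2n+3,
\]
and $\sigma\le\beta^2n/2+O(1)$.

\emph{Lower bound.} Fix $0<\varepsilon<\beta'<\beta$; implicit constants may depend on these and on $g_0$. The function $t\mapsto\max\{\int_Sg_0:|S|=t\}$ is concave, positive for small $t>0$, and nonnegative at $\beta$. So it is positive at $\beta'$, and the state has a subset of population $\beta'n$ whose average margin is a constant $\gamma>0$. Let $A$ be the unfrozen part of this subset, and put $a=\nu(A)$ and $\rho=\mu(A)/a$. We follow the game until $a<\varepsilon n$ or $\rho\le0$.

With $k$ districts left, the minority draws $\lfloor a\rfloor$ districts inside $A$ and shares the rest of $A$ equally among the other $z=\lceil k-a\rceil$ districts. It gives all these parts of $A$ the average margin $\rho$, so the majority's freeze does not change $\rho$. When it is the minority's turn to freeze, it picks a district uniformly at random.

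Let $N'$ count the districts of positive margin frozen so far. Put $\Phi=N'+a^2/(2k)$ when the minority is about to draw, and $\Phi=N'+a^2/(2(k+1))$ when the majority is. If the majority freezes a district inside $A$, then $\Phi$ does not decrease, since $a\le k$. If it freezes another district, then $a$ and $\Phi$ decrease by at most $1/z$, and $z$ drops by one. As $k-a$ never increases, these losses total $O(\log n)$. At a random freeze, the new value of $a$ has mean $a(1-1/k)$. By convexity, the expected change in $\Phi$ is at least
\[
\frac{a^2(k-1)}{2k^2}-\frac{a^2}{2(k+1)}\ge-\frac1{2(k+1)}.
\]
So when we stop, $\mathbb E\,\Phi\ge\beta'^2n/2-O(\log n)$.

Freezing a random district $D$ changes $\rho$ by
\[
\frac{\rho\,\nu(A\cap D)-\mu(A\cap D)}{a-\nu(A\cap D)}.
\]
The numerator is bounded and has mean zero, and $a\ge\varepsilon n$. The change is therefore $O(1/n)$, with conditional mean $O(1/n^2)$. By orthogonality of martingale increments, $\mathbb E(\rho-\gamma)^2=O(1/n)$ when we stop. Thus we stop with $\rho\le0$ with probability $O(1/n)$. Since $\Phi-N'\le a/2$, it follows that
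\[
\mathbb E\,N'\ge(\beta'^2-\varepsilon)n/2-O(\log n).
\]
This holds against every deterministic strategy of the majority. The game has finite length and perfect information, so it is determined, and the same bound holds for $\sigma$. Let $\varepsilon\to0$ and $\beta'\to\beta$.
\end{proof}

\section{Limitations and further questions}

Two features of real districting remain outside our exact results.

\begin{itemize}
\item \textbf{Shapes of districts.} Connectivity is our only constraint on shape. The districts of Lemma~\ref{l.realize} have thin corridors and surround one another, and a compactness requirement could forbid them. The theorems show that contiguity alone does not give a symmetric outcome; they do not predict the outcome under stricter rules.

\item \textbf{Arbitrary mixtures.} With connected districts and a general $g$, we have only the upper bound of Theorem~\ref{t.mixed}(a). In fact, no formula in $n$, $W$ and the parity can cover every $g$. Let $n=4$, and let $g$ equal $0.1$, $-0.1$ and $-1$ on sets of population $1.6$, $2$ and $0.4$. Then $W=3.2$, and with pure loyalties and this value of $W$ an even minority would win one seat. Here the majority can draw a path whose end districts each contain about $0.8$ of the first set and $0.2$ of the third. All four margins are negative. Since $W(S)$ is at most twice the population of the first set in $S$, every freeze leaves safe pieces with $W<2$. These have $P=0$ in the proof of Lemma~\ref{l.majeven}, so the minority wins nothing.
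\end{itemize}

It would be interesting to find the limiting slate for an arbitrary mixture in the geometric model. One might also try to repair the dependence on parity, for instance by forbidding maps in which some district separates the unfrozen region. Such a rule would remove the trees on which our $B$-target bound relies. We do not know whether a simple variant of the protocol can combine a symmetric seat curve with the $B$-target property for $B$ linear in $n$.

\end{document}
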